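# A short proof of Kuwabara's theorem on cyclic Cherednik algebras and tautological bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwabara showed that the Gordon–Stafford construction sends the rational Cherednik algebra of $\mathbb Z/l\mathbb Z$ to the tautological bundle on the minimal resolution of $\mathbb C^2/(\mathbb Z/l\mathbb Z)$. We deduce this, under weaker hypotheses, from Bézout's identity for polynomials in one variable. The shift equivalences and the characteristic cycles of standard modules follow. We also correct the filtration in the original statement: the theorem holds in every chamber for the order filtration, but in exactly one chamber for the tensor product filtration.

## 1. Introduction

### Setting

We follow [K]. Indices are taken modulo $l$ and represented by $1,\dots,l$, so that $0$ and $l$ name the same index. Let $\epsilon_i$ be the standard basis of $\mathbb Z^l$, and let $\mathbf 1=(1,\dots,1)$.

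Let $D$ be the Weyl algebra on $t_1,\dots,t_l,\partial_1,\dots,\partial_l$, filtered by order, and put $h_i=t_i\partial_i$. The torus $G=(\mathbb C^*)^l$ acts on the matrix algebra $M_l(D)$. The weights of $t_i$, $\partial_i$ and $E_{ij}$ are $\epsilon_{i-1}-\epsilon_i$, $\epsilon_i-\epsilon_{i-1}$ and $\epsilon_i-\epsilon_j$. A superscript $\theta$ on a $G$-module denotes its weight space of weight $\theta$. Put $e_i=E_{ii}$.

For $\lambda\in\mathbb C^l$ with $\sum\lambda_i=1$ and $\theta\in\mathbb Z^l$ with $\sum\theta_i=0$, define
$$
\mathcal M_\lambda=M_l(D)\Big/\sum_k M_l(D)\,(E_{kk}+h_{k+1}-h_k-\lambda_k),
$$
$$
T_\lambda=\mathcal M_\lambda^G,\qquad A_\lambda=e_0T_\lambda e_0,\qquad B_\lambda^\theta=e_0\mathcal M_\lambda^\theta e_0 .
$$
Here $T_\lambda$ is Holland's presentation of the rational Cherednik algebra of $\mathbb Z/l\mathbb Z$ (see [K, §4.2]), $A_\lambda$ is its spherical subalgebra, and $B_\lambda^\theta$ is an $(A_{\lambda+\theta},A_\lambda)$-bimodule.

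Let $\xi_i$ be the symbol of $\partial_i$, and put
$$
R=\mathbb C[t,\xi]/(t_{k+1}\xi_{k+1}-t_k\xi_k)_k,\qquad S=\bigoplus_{m\ge0}R^{m\theta},\qquad X=\operatorname{Proj}S .
$$
The *tautological bundle* $\mathcal P$ on $X$ is the sheaf of the graded $S$-module $P=\bigoplus_{m\geq 0}P_m$, where $P_m=e_0M_l(R)^{m\theta}$.

Write $\lambda_{[i,j)}=\lambda_i+\dots+\lambda_{j-1}$ for the cyclic sum, and put $\bar\lambda=\lambda-\epsilon_0$. We assume throughout that, for all $i\ne j$,
$$
\bar\lambda_{[i,j)}\neq0,\qquad \theta_{[i,j)}\neq 0,\qquad \lambda_{[i,j)}\in\mathbb Z_{\le0}\ \Rightarrow\ \theta_{[i,j)}<0. \tag{H}
$$
For real $\lambda$ these are the conditions $\lambda\in\mathbb R^l_{reg}$ and $\theta\in\mathbb Z^l_\lambda$ of [K].

The Gordon–Stafford construction takes an $A_\lambda$-module $M$, filters the modules $B_\lambda^{m\theta}\otimes_{A_\lambda}M$, and forms the sheaf of the $S$-module $\bigoplus_m\operatorname{gr}(B_\lambda^{m\theta}\otimes_{A_\lambda}M)$. For $M=e_0T_\lambda$ we have multiplication maps
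$$
\Theta_m:\ N_m:=B_\lambda^{m\theta}\otimes_{A_\lambda}e_0T_\lambda\longrightarrow e_0\mathcal M_\lambda^{m\theta}.
$$
The *order filtration* on $N_m$ is the one pulled back along $\Theta_m$.

### Results

**Theorem 1.**

1. For every $m\ge0$, $\Theta_m$ is an isomorphism of bimodules. For the order filtration it induces isomorphisms
$$\operatorname{gr}\big(B_\lambda^{m\theta}\otimes_{A_\lambda}e_0T_\lambda\big)\cong e_0M_l(R)^{m\theta}$$
compatible with the action of $S$. Hence the associated sheaf is $\mathcal P$.
2. The shift functors $B_\lambda^\theta\otimes_{A_\lambda}(-)$ and $T_{\lambda+\theta}e_0\otimes_{A_{\lambda+\theta}}B_\lambda^\theta\otimes_{A_\lambda}e_0(-)$ are Morita equivalences.

Part 1 is the main theorem of [K] (Theorems 1.4 and 6.1). There $\lambda$ is also required to be real and to satisfy $\lambda_{[i,j)}\ne0$ for all $i\neq j$. Part 2 is [K, Theorem 1.1].

The filtration needs comment. In [K], $N_m$ is given the *tensor product filtration*, whose $k$-th term is $\sum_r F_rB_\lambda^{m\theta}\otimes F_{k-r}e_0T_\lambda$. What is proved in [K, §6.2] is that $\Theta_m$ is bijective, which gives the theorem for the order filtration. The two filtrations can differ, and the next result says exactly when the literal statement is true.

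**Theorem 2.**

1. The order filtration on $\bigoplus N_m$ is good, that is, $P$ is finitely generated over $S$. For $m\ge1$ it is the tensor product filtration on $N_m=B_{\lambda+\theta}^{(m-1)\theta}\otimes_{A_{\lambda+\theta}} N_1$ induced by the order filtration of $N_1$.
2. If $\theta_1,\dots,\theta_{l-1}>0$, it is also the tensor product filtration induced from $N_0=e_0T_\lambda$.
3. For every other $\theta$, no good filtration of $e_0T_\lambda$ induces a tensor product filtration whose sheaf is isomorphic to $\mathcal P$.

Section 5 recovers the characteristic cycles of the standard modules, for both filtrations.

### Previous work and what is new

The model for Theorem 1 is Gordon and Stafford's theorem on the Procesi bundle [GS, Theorem 4.5]. Musson [Mu] and Boyarchenko [Bo] extended their construction to Kleinian singularities.

The only proof of Theorem 1(1) that I know in the literature is Kuwabara's. It first proves the shift equivalences, using highest weight categories, a theorem of Rouquier and Ginzburg's Duflo theorem. It then proves surjectivity of $\Theta_m$ by comparing two graded characters. That step uses toric cohomology vanishing, the Atiyah–Bott–Lefschetz formula and the Auslander–Buchsbaum formula.

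Other work offers more conceptual tools. For symmetric groups, Ginzburg, Gordon and Stafford [GGS] replaced the character computation for shift bimodules by a uniqueness theorem for reflexive bimodules. For torus reductions, Musson and Van den Bergh [MVdB] studied surjectivity of the pairings between shift bimodules through weight modules and primitive ideals. Bellamy and Kuwabara [BK] used their results to prove a localization theorem, and [BPW, Proposition 5.13] relates localization to Morita equivalence in general.

Lemma 3 below is a surjectivity statement of the kind studied in [MVdB], and the use of coprime polynomials for Morita equivalences of these algebras goes back to Hodges [Ho]. I claim no novelty for its statement. The new point is that it has a direct proof of a few lines and then gives a formula for $\Theta_m^{-1}$. The whole proof of Theorem 1 is the change of notation in §2 followed by §3. It uses no representation theory, cohomology or character formulas, and it relies on none of the results just cited. To my knowledge Theorem 2 is also new.

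## 2. Coordinates

Grade $D$ by $\mathbb Z^l$, with $\deg t_i=\epsilon_i=-\deg\partial_i$. For $w\in\mathbb Z^l$ put
$$z_w=\prod_{w_i>0}t_i^{w_i}\prod_{w_i<0}\partial_i^{-w_i},$$
and let $\bar z_w$ be its symbol. The degree $w$ part of $D$ is $z_w\mathbb C[h]$, where $h=(h_1,\dots,h_l)$, and
$$f(h)\,z_w=z_w\,f(h+w).\tag{1}$$

For $q\in\mathbb Z^l$, let $D_q$ and $R_q$ be the sums of the components of $D$ and $R$ with degrees in $q+\mathbb Z\mathbf 1$. For $c\in\mathbb C^l$, let $I_c\subset\mathbb C[h]$ be the ideal of the line $c+\mathbb C\mathbf 1$. When $b-c\in\mathbb Z^l$, put
$$B(b,c)=D_{b-c}/D_{b-c}I_c .$$
By (1), $I_aD_{a-c}=D_{a-c}I_c$. So multiplication in $D$ induces associative products $B(b,a)\times B(a,c)\to B(b,c)$.

**Symbols.** The ideal $I_c$ is generated by $r_k=h_{k+1}-h_k-(c_{k+1}-c_k)$ for $1\le k<l$. The elements $z_wh_1^nr^\beta$, with $n\geq0$ and $\beta\in\mathbb Z_{\ge0}^{l-1}$, form a basis of $D$, and their symbols form a basis of $\mathbb C[t,\xi]$. Those with $\beta\ne0$ span $DI_c$, and their symbols span the defining ideal of $R$. Hence, compatibly with products,
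$$\operatorname{gr}B(b,c)=R_{b-c}.\tag{2}$$
This also shows that $R$ has the basis $\bar z_ws^n$, where $s=t_1\xi_1=\dots=t_l\xi_l$.

**Dictionary.** An element of degree $w$ has $G$-weight $\nabla w=(w_{k+1}-w_k)_k$. The kernel of $\nabla$ consists of the multiples of $\mathbf 1$. Choose $a\in\mathbb C^l$ and $v\in\mathbb Z^l$ with
$$\nabla a=\bar\lambda,\qquad\nabla v=\theta .$$
For $1\le j\le l$ put $u^j=\epsilon_{j+1}+\dots+\epsilon_l$, so that $u^l=0$ and $\nabla u^j=\epsilon_j-\epsilon_0$.

In column $j$, the relations defining $\mathcal M_\lambda$ read $\nabla h=\lambda-\epsilon_j=\nabla(a-u^j)$, so they generate $I_{a-u^j}$. An element $E_{ij}d$ has weight $m\theta$ exactly when $d\in D_{mv-u^i+u^j}$. Therefore
$$e_i\mathcal M_\lambda^{m\theta}e_j=B(a+mv-u^i,\ a-u^j),\qquad P_me_j=R_{mv+u^j}.\tag{3}$$
In particular $A_\lambda=B(a,a)$, $B_\lambda^{m\theta}=B(a+mv,a)$ and $e_0T_\lambda e_j=B(a,a-u^j)$.

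Finally, $\bar\lambda_{[i,j)}=a_j-a_i$ and $\theta_{[i,j)}=v_j-v_i$, while $\lambda_{[i,j)}-\bar\lambda_{[i,j)}$ is $0$ or $1$. So (H) gives
$$
\text{the }a_i\text{ are distinct},\qquad\text{the }v_i\text{ are distinct},\qquad a_i-a_j\in\mathbb Z_{>0}\Rightarrow v_i>v_j.\tag{4}
$$
We use (H) only through (4), which remains true when $a$ is replaced by $a+v$.

## 3. Proof of Theorem 1

**Lemma 3.** Let $a,b\in\mathbb C^l$ be any vectors with $b-a\in\mathbb Z^l$ such that
$$b_i-b_j\in\mathbb Z_{>0}\ \Rightarrow\ a_i-a_j\in\mathbb Z_{>0}.$$
Then $1=\sum_kx_ky_k$ in $B(b,b)$, for finitely many $x_k\in B(b,a)$ and $y_k\in B(a,b)$.

*Proof.* We have
$$t_i^n\partial_i^n=h_i(h_i-1)\cdots(h_i-n+1),\qquad \partial_i^nt_i^n=(h_i+1)\cdots(h_i+n).$$
So $p_w=z_wz_{-w}$ is a polynomial in $h$. It vanishes at $c\in\mathbb C^l$ if and only if, for some $i$, the coordinate $c_i$ is an integer and exactly one of $c_i$ and $c_i-w_i$ is negative.

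Let $c$ be a point of the line $b+\mathbb C\mathbf 1$, and put $c'=c-b+a$. If $c_i\ge0>c_j$ are integers, then $c'_i$ and $c'_j$ are integers, and $c_i'>c_j'$ by hypothesis. So there is an integer $n$ such that
$$c'_i\ge n\ \text{ whenever }c_i\in\mathbb Z_{\ge0},\qquad c'_j<n\ \text{ whenever }c_j\in\mathbb Z_{<0}.$$
For $w=b-a+n\mathbf 1$ we have $c-w=c'-n\mathbf 1$, and hence $p_w(c)\ne0$.

Thus the polynomials $p_w$ with $w\in b-a+\mathbb Z\mathbf 1$ have no common zero on the line. Bézout's identity in $\mathbb C[h]/I_b\cong\mathbb C[h_1]$ gives a finite sum $\sum_w(f_w(h)z_w)\,z_{-w}\equiv1\pmod{I_b}$. ∎

**Proof of part 1.** Put $b=a+mv$. By (4),
$$b_i-b_j\in\mathbb Z_{>0}\iff a_i-a_j\in\mathbb Z_{>0},\tag{5}$$
so Lemma 3 applies. For every $c\in a+\mathbb Z^l$, the multiplication map
$$B(b,a)\otimes_{B(a,a)}B(a,c)\longrightarrow B(b,c)\tag{6}$$
then has the inverse $g\mapsto\sum_kx_k\otimes y_kg$. Indeed $\sum x_ky_kg=g$. Conversely, for $x\in B(b,a)$ and $y\in B(a,c)$ we have $y_kx\in B(a,a)$, so
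$$\sum_k x_k\otimes y_kxy=\sum_k x_ky_kx\otimes y=x\otimes y .$$

By (3), $\Theta_m$ is the direct sum of the maps (6) for $c=a-u^1,\dots,a-u^l$. So it is an isomorphism. By (2) and (3),
$$\operatorname{gr}N_m=\bigoplus_jR_{mv+u^j}=P_m .$$
All these identifications respect multiplication, so they respect the action of $S$. ∎

**Proof of part 2.** Take $b=a+v$. Since (5) is symmetric, (6) is also an isomorphism with $a$ and $b$ exchanged. Hence $B(b,a)$ and $B(a,b)$ are mutually inverse bimodules, and the first functor is an equivalence.

Lemma 3 also applies with $b=a-u^j$, because the $a_i$ are distinct and $u^j$ has entries $0$ and $1$. By (3) it gives $e_j\in T_\lambda e_0T_\lambda$ for every $j$. So $T_\lambda e_0T_\lambda=T_\lambda$, and $e_0(-)$ is an equivalence with inverse $T_\lambda e_0\otimes_{A_\lambda}(-)$. The same holds for $\lambda+\theta$. The second functor is therefore a composite of three equivalences. ∎

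## 4. The two filtrations

The following is a monomial form of a familiar fact about toric line bundles; compare [Mu, Corollary 2.2].

**Lemma 4.** If $p,q\in\mathbb Z^l$ satisfy $(p_i-p_j)(q_i-q_j)\ge0$ for all $i,j$, then $R_pR_q=R_{p+q}$.

*Proof.* Since $s\in R_0$ and we may add multiples of $\mathbf 1$ to $q$, it suffices to factor $\bar z_{p+q}$. We have $\min(p_i,-q_i)\le\max(p_j,-q_j)$ for all $i,j$, since otherwise $p_i>p_j$ and $q_i<q_j$. So some integer $n$ lies weakly between $p_i$ and $-q_i$ for every $i$. Then $p_i-n$ and $q_i+n$ never have opposite signs, and $\bar z_{p+q}=\bar z_{p-n\mathbf 1}\,\bar z_{q+n\mathbf 1}$. ∎

In particular, $S$ is generated over $S_0$ in degree one.

**Proof of Theorem 2(1) and (2).** Suppose that $R_{b-a}R_{a-c}=R_{b-c}$. Then (2) and induction on $k$ give
$$F_kB(b,c)=\sum_rF_rB(b,a)\cdot F_{k-r}B(a,c).$$
In that case the isomorphism (6) identifies the tensor product filtration with the order filtration.

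The $v_i$ are distinct integers, so Lemma 4 applies to $p=(m-1)v$ and $q=v+u^j$ for $m\ge1$. Using (6) with $a+v$ in place of $a$, we get the second assertion of part 1. We also see that $P$ is generated by $P_0$ and $P_1$. Each $R_q$ is generated over $R_0=S_0$ by the finitely many $\bar z_{q-n\mathbf 1}$ with $\min_i q_i\le n\le\max_i q_i$. So $P$ is finitely generated.

If $\theta_1,\dots,\theta_{l-1}>0$, then $v_1<\dots<v_l$. Lemma 4 then applies to $p=mv$ and $q=u^j$, which proves part 2. ∎

**Proof of Theorem 2(3).** For any tensor product filtration induced from $N_0$, the module $\operatorname{gr}N_m$ is a quotient of $S_m\otimes\operatorname{gr}N_0$. The associated sheaf is therefore generated by global sections. We show that $\mathcal P$ is not.

List the indices in increasing order of $v$. By assumption the list is not $1,\dots,l$, so it has successive entries $i,j$ with $v_i<v_j$ and $i>j$. Define $\rho:R\to\mathbb C[x,y]$ by
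$$t_j\mapsto x,\qquad\xi_i\mapsto y,\qquad t_k\mapsto1\ \ (v_k>v_j),\qquad\xi_k\mapsto1\ \ (v_k<v_i),$$
sending all other generators to $0$. This is well defined because every $t_k\xi_k$ goes to $0$.

Suppose $q$ is weakly increasing along the list, and let $w\in q+\mathbb Z\mathbf 1$. Then $\rho(\bar z_w)=x^{w_j}y^{-w_i}$ if $w_i\le0\le w_j$, and $\rho(\bar z_w)=0$ otherwise. So $\rho(R_q)$ is the space $\mathbb C[x,y]_{q_j-q_i}$ of forms of degree $q_j-q_i$. Put $d=v_j-v_i$. Since $u^j_j=0$ and $u^j_i=1$, we obtain
$$\rho(S_m)=\mathbb C[x,y]_{md}\quad(m\ge0),\qquad\rho(P_me_j)=\mathbb C[x,y]_{md-1}\quad(m\ge1).$$
These give a closed embedding $\iota:\mathbb P^1\to X$ and a surjection $\mathcal P\to\iota_*\mathcal O_{\mathbb P^1}(-1)$. The target is nonzero and has no nonzero global section, so $\mathcal P$ is not globally generated. ∎

**Example.** Let $l=2$, $\lambda_0=\lambda_1=\frac12$, $\theta_0=1$ and $\theta_1=-1$. These parameters satisfy all the hypotheses of [K]. Here $\mathcal P=\mathcal O\oplus\mathcal O(-1)$ on $X=T^*\mathbb P^1$, and
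$$\Theta_1(\partial_2\otimes E_{01}t_2-t_1\otimes E_{01}\partial_1)=\tfrac12E_{01}.$$
The image has order $0$. The tensor has degree $1$ for the tensor product filtration, because the degree $0$ part of $N_1e_1$ maps into $E_{01}\,t_1t_2\,\mathbb C[t_1t_2]$.

## 5. Characteristic cycles

The standard modules are $\Delta(i)=T_\lambda e_i/T_\lambda E_{i-1,i}\partial_i$, with the quotient filtration. Put $\bar A^*=\sum_iE_{i-1,i}\xi_i$, and let $Z_i\subset X$ be the subscheme $\xi_i=0$.

**Charts.** Let $X_k\subset X$ be the open set $\bar z_{v-v_k\mathbf 1}\ne0$. These sets cover $X$. Indeed, the $\bar z_{v-n\mathbf 1}$ generate $S$ over $S_0$, and if $v_k$ is a coordinate nearest to $n$, then every variable in $\bar z_{v-v_k\mathbf 1}$ occurs in $\bar z_{v-n\mathbf 1}$.

On $X_k$ we invert $t_j$ for $v_j>v_k$ and $\xi_j$ for $v_j<v_k$. This turns $R$ into the Laurent polynomial ring in those $l-1$ variables over $\mathbb C[t_k,\xi_k]$. Their degrees form a basis of $\mathbb Z^l/\mathbb Z\mathbf 1$. Setting them equal to $1$ therefore identifies $X_k$ with $\operatorname{Spec}\mathbb C[t_k,\xi_k]$ and trivializes each $\mathcal Pe_i$.

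The curve $\mathcal U_k$ of [K] is the closure of the line $\mathcal U_k^0=\{\xi_k=0\}\subset X_k$.

**Corollary 5** (compare [K, Corollary 1.5 and Proposition 1.6]). The sheaf of $\bigoplus_m\operatorname{gr}(B_\lambda^{m\theta}\otimes_{A_\lambda}e_0\Delta(i))$ is

- $(\mathcal P/\mathcal P\bar A^*)e_i$, for the quotient of the order filtration of $N_me_i$;
- $\mathcal O_{Z_i}$, for the tensor product filtration.

In both cases its cycle is
$$[\mathcal U_i]+\sum_{k\neq i,\ \theta_{[i,k)}<0}[\mathcal U_k].$$

*Proof.* Put $Q(b,c)=B(b,c)/B(b,c-\epsilon_i)\partial_i$, so that $e_0\Delta(i)=Q(a,a-u^i)$. For $b=a+mv$, right exactness and (6) give
$$B(b,a)\otimes_{A_\lambda}Q(a,c)=Q(b,c).$$
The substitution $\xi_j\mapsto s/t_j$ sends the basis $\bar z_ws^n$ of $R$ to distinct monomials of $\mathbb C[t^{\pm1},s]$, so $R$ is a domain. Hence (2) gives
$$\operatorname{gr}Q(b,c)=(R/\xi_iR)_{b-c}.$$
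Taking $c=a-u^i$ proves the first assertion.

The space $(R/\xi_iR)_q$ has the basis $\bar z_{q+n\mathbf 1}$, $n\ge-q_i$. The element $t_{i+1}\cdots t_l$ commutes with $\partial_i$, so right multiplication by it defines a map $Q(a,a)\to Q(a,a-u^i)$. On associated graded modules this sends the basis $\bar z_{n\mathbf 1}$ to the basis $\bar z_{u^i+n\mathbf 1}$, for $n\geq0$. It is therefore an isomorphism of filtered modules. Since $Q(a,a)$ is a filtered quotient of $A_\lambda$, the tensor product filtration on $B(b,a)\otimes Q(a,a)=Q(b,a)$ is the quotient filtration. Its associated graded module is $(R/\xi_iR)_{mv}$, which proves the second assertion.

Both sheaves are line bundles on $Z_i$, so it remains to find the cycle of $Z_i$. On $X_k$ the equation $\xi_i$ becomes $1$, $\xi_k$ or $t_k\xi_k$, according as $v_i<v_k$, $i=k$ or $v_i>v_k$. So $Z_i$ is reduced, contains $\mathcal U_k^0$ if $v_k\le v_i$, and misses $\mathcal U_k^0$ otherwise. In particular the lines $\mathcal U^0_k$ are pairwise disjoint.

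Given a point of $Z_i$, choose a chart $X_k$ containing it with $v_k$ maximal. Then $v_k\le v_i$. If $\xi_k$ were nonzero at the point, we would have $v_k<v_i$, and the point would also lie in the next chart in the order of $v$. This contradicts maximality, so the point lies in $\mathcal U_k^0$.

Thus $Z_i=\bigsqcup_{v_k\le v_i}\mathcal U_k^0$. Since $\theta_{[i,k)}=v_k-v_i$, the formula follows. ∎
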